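\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.5in,8.5in}]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}}
\def\Diff{\mathrm{Diff}}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1:} }
\newcommand{\claimproof}{\smallskip\noindent\underline{Proof:} }
\newcommand{\claimend}{\hfill$\Diamond$\medskip}

\begin{document}

\title{Infinitely many geometries of positive Ricci curvature\\ without plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}
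\maketitle

\begin{abstract}
We give a short proof of Dessai's two theorems on odd-dimensional manifolds whose moduli space of metrics of positive Ricci curvature has infinitely many components. The metrics are obtained by cutting along a product of two spheres and regluing. In dimension $4k+1$ the conclusion is obtained for the given involution.
\end{abstract}

\section{Introduction}

Let $M$ be a closed manifold. We write $\mathcal R_{Ric>0}(M)$ for the space of its metrics of positive Ricci curvature, with the $C^\infty$-topology, and $\mathcal M_{Ric>0}(M)$ for the quotient by $\Diff(M)$. Following \cite{D25}, we call the components of $\mathcal M_{Ric>0}(M)$ the \emph{geometries of positive Ricci curvature} on $M$.

The first manifolds with infinitely many such geometries were found by Kreck and Stolz \cite{KS93}. Wraith \cite{W11} treated the homotopy spheres of dimension $4k+3\geq7$ which bound parallelizable manifolds, and Burdick \cite{Bu20} extended his argument to a larger class of spin manifolds. Dessai and Gonz\'alez-\'Alvaro \cite{DG21} treated certain homotopy $\R P^{4k+1}$s. Recently Dessai proved two general theorems \cite[Thms.~7.1 and 8.2]{D25}, one in dimension $4k+3$ and one in dimension $4k+1$. We give a simpler proof of both. It uses only the following part of their geometric hypothesis.

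Let $S^{q-1}(\rho)$ be the round sphere of radius $\rho$, and $D^p_R$ the geodesic ball of radius $R$ in the unit $p$-sphere. Throughout, $p,q\geq3$.

\begin{definition}\label{tube}
An embedding $D^p\times S^{q-1}\hookrightarrow M^{p+q-1}$ is a {\bf thin tube of type $(p,q)$} if there is $R\in(0,\pi/2)$ such that, for arbitrarily small $\rho>0$, some $Ric>0$ metric on $M$ makes it an isometric embedding of $D^p_R\times S^{q-1}(\rho)$. If $\Z_2$ acts on $M$, the tube is {\bf equivariant} if the action restricts to $\pm(\id,\id)$ on it and the metrics can be chosen invariant.
\end{definition}

\begin{theoremA}
Let $p,q$ be multiples of $4$ with $p<2q$ and $q<2p$. Let $M$ be a closed spin manifold with a thin tube of type $(p,q)$ whose rational Pontryagin classes vanish. Then $M$ has infinitely many geometries of positive Ricci curvature.
\end{theoremA}

\begin{theoremB}
Let $n=2k+1\geq3$. Let $\widetilde M$ be a closed manifold with a free $\Z_2$-action and an equivariant thin tube of type $(n,n)$. Suppose $M=\widetilde M/\Z_2$ has a $Spin^c$-structure whose first Chern class is torsion. Then $M$ has infinitely many geometries of positive Ricci curvature.
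\end{theoremB}

In \cite{D25} the manifold is the boundary of a manifold $V$ with a \emph{nice (equivariant) metric coordinate function} $D^p\times D^q\hookrightarrow V$. After rescaling and shrinking $D^p$, the restriction of such a function to $D^p\times S^{q-1}$ is an (equivariant) thin tube in $\partial V$. The condition $\{p,q\}=\{4s,4t\}$, $1\leq s\leq t<2s$, used there is our condition on $p,q$. Hence Theorem A contains \cite[Thm.~7.1]{D25}.

In \cite[Thm.~8.2]{D25}, $V$ has an invariant $Spin^c$-structure with flat $U(1)$-bundle. It descends to $\partial V/\Z_2$, where its first Chern class is torsion by transfer. Hence Theorem B contains that theorem. It also gives the conclusion for the \emph{given} action, which is expected in \cite{D25} but proved there only for some free action. The special cases \cite[Thms.~A--D]{D25} are recovered in Corollaries \ref{corA} and \ref{corB}.

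\medskip
The original proof builds metrics on iterated plumbings, using the surgery constructions of Wraith \cite{W98} and Reiser \cite{R23}. At each step it has to control the scalar curvature of the interior together with the Ricci and mean curvature of the boundary \cite[Thm.~4.10]{D25}. We neither use nor reprove that result, and we use no other surgery theorem for curvature. Our argument has a geometric, a topological and an index-theoretic part.

For the geometric part, let $X$ be the boundary of the tube. Two explicit metrics on cylinders, both given by powers of the axial coordinate, produce a long thin neck around $X$. Any path of $Ric>0$ metrics from the standard metric on $X$ to its pullback under a diffeomorphism $f$ can be run through this neck repeatedly. Successive manifolds obtained in this way are cobordant up to a copy of the mapping torus $T$ of $f$. The cobordism has positive scalar curvature because its only non-product part is an $X$-bundle over a surface with small fibers.

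For the topological part, we choose $f$ so that the diffeomorphism type of $M$ recurs. In dimension $4k+3$ we take $f=\id$, and the path is a loop. In dimension $4k+1$ we show that a power of $f$ extends over the tube.

For the index-theoretic part, only the contribution of the single manifold $T$ has to be shown to be non-zero. In dimension $4k+3$ it is the $\hat A$-genus of an $X$-bundle over a closed surface. In dimension $4k+1$ it is an eta invariant, which is non-zero already modulo $\Z$, where the metric plays no role.

\medskip
Several ingredients are not new. Necks which trade convexity between two sphere factors are due to Sha and Yang \cite{SY91}, see also \cite{W98,R23,R24}. The contribution of Lemma \ref{socket} is that pure powers suffice. Running a path of metrics through a $Ric>0$ cylinder goes back to Perelman \cite{P97}, see also \cite{CN13,R24,WY26}. Bru\`e, Naber and Semola \cite{BNS25} use paths from a product metric to its pullbacks, as in Lemma \ref{twist}. A hypothesis like Definition \ref{tube}, and the device of producing any finite number of components at a time, appear in \cite{Bu20}. The commutator in Section \ref{sec3mod4} underlies Milnor's pairing \cite{M59}, and bundles with non-zero $\hat A$-genus are applied to spaces of metrics in \cite{HSS14,FR20}. The diffeomorphism in Section \ref{sec1mod4} is taken from \cite[\S I.7]{Br72}. The invariants, and the treatment of the mapping torus of $M$, are those of \cite{D25}, which builds on \cite{KS93,BG95,DG21}.

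Section \ref{secmoduli} recalls two facts on spaces of metrics. Sections \ref{sectop} and \ref{secgeo} describe the regluing, first topologically and then geometrically. Section \ref{secindex} lists the index theory we need. Theorems A and B are proved in Sections \ref{sec3mod4} and \ref{sec1mod4}.

\section{Spaces of metrics and their components}\label{secmoduli}

The space $\mathcal R_{Ric>0}(M)$ is open in a Fr\'echet space, so its components are open and any two metrics in a component are joined by a smooth path. The union of all translates of a component under $\Diff(M)$ is open, closed and invariant. Therefore
\begin{equation}\label{pi0}
\pi_0\,\mathcal M_{Ric>0}(M)=\bigl(\pi_0\,\mathcal R_{Ric>0}(M)\bigr)/\Diff(M).
\end{equation}
Two metrics on $M$ joined by a path of $scal>0$ metrics are the boundary values of a $scal>0$ metric on $M\times[0,1]$ \cite[Lemma 3]{GL80}. Here and below, metrics on cobordisms are products near the boundary.

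\section{Topological regluing}\label{sectop}

To treat both theorems at once, let $G$ be the trivial group or $\Z_2$, acting by $\pm(\id,\id)$, and put
\[
N:=(D^p\times S^{q-1})/G,\qquad X:=\partial N=(S^{p-1}\times S^{q-1})/G .
\]
For $G=\Z_2$ we always work in the quotient, and we call $N\subset M$ a thin tube if it is the image of an equivariant one.

Let $M=N\cup A$, where $A$ is a compact manifold with boundary $X$, and let $f\in\Diff(X)$. Define
\[
M_j:=N\cup_{f^j}A,\qquad T:=(\R\times X)\big/\,(s+1,z)\sim(s,f(z)),
\]
where in $M_j$ the point $z\in\partial N$ is glued to $f^j(z)\in\partial A$. Thus $M_0=M$, and $M_j\cong M$ whenever $f^j$ extends to a diffeomorphism of $N$. The mapping torus $T$ is an $X$-bundle over $\R/\Z$.

Fix a smooth function $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. For $L>1$ put
\[
\sigma_j(t):=j\,\chi(\log t/\log L),\qquad t\in[1,L].
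\]
Let $\Omega$ be the rectangle $[1,L]\times[0,1]$, with coordinates $(t,w)$, with a small open disk removed from its interior. For $j\geq1$ choose a smooth map $\phi_j:\Omega\to\R/\Z$ which equals
\begin{itemize}
\item $\sigma_{j-1}(t)$ near the bottom edge and $\sigma_j(t)$ near the top edge,
\item $0$ near the two vertical edges, and
\item an angular coordinate, independent of $j$, near the hole.
\end{itemize}
Such a map exists because the prescribed map on the outer boundary has degree $\pm1$, with a sign independent of $j$. Over the vertical edges the bundle $\phi_j^*T$ is $X\times[0,1]$, so we can form
\[
W_j:=(N\times[0,1])\ \cup\ \phi_j^*T\ \cup\ (A\times[0,1]).
\]
Over the top edge the lift $\sigma_j$ identifies $\phi_j^*T$ with $[1,L]\times X$. Its left end is attached to $N$ by the identity and its right end to $A$ by $f^j$. The bottom edge is analogous. Hence
\[
\partial W_j=M_{j-1}\sqcup M_j\sqcup T .
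\]
If $f=\id$, then $W_j$ is $M\times[0,1]$ with a copy of $\mathring D^2\times X$ removed.

\section{Geometric regluing}\label{secgeo}

\subsection{Preliminaries}

Let $h_*:=ds^2_{p-1}+ds^2_{q-1}$ be the metric on $X$ given by two unit spheres. Second fundamental forms of boundaries are taken so that the Euclidean ball has positive principal curvatures. We use two standard results.

\begin{theorem}[Perelman \cite{P97}, see {\cite[Thm.~2]{BWW19}}]\label{perelman}
Let two compact $Ric>0$ manifolds be glued along isometric boundary components, and suppose the sum of the second fundamental forms is positive definite. Then the metric can be changed in an arbitrarily small neighborhood of the seam into a smooth $Ric>0$ metric.
\end{theorem}

\begin{proposition}[{\cite[9.37, 9.59, 9.70]{Be87}}]\label{shrink}
In a Riemannian submersion of compact manifolds, multiply the metric on the fibers by $\delta^2$.
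\begin{enumerate}
\item If the fibers have $scal>0$, then so does the total space for small $\delta$.
\item If the fibers are totally geodesic, as for the metric defined by a connection on a linear sphere bundle, and base and fibers have $Ric>0$, then so does the total space for small $\delta$.
\end{enumerate}
The bound on $\delta$ is uniform in compact families.
\end{proposition}

For a metric $dt^2+k_t$ on an interval times $X$, put $S:=\frac12k_t^{-1}\dot k_t$. For $Y$ tangent to $X$, the Riccati, Codazzi and Gauss equations give
\begin{equation}\label{ricci}
\begin{aligned}
Ric(\partial_t,\partial_t)&=-\tr\,\dot S-\tr\, S^2,\\
Ric(\partial_t,Y)&=(\mathrm{div}\,S)(Y)-Y(\tr\, S),\\
Ric(Y,Y)&=Ric_{k_t}(Y,Y)-k_t\bigl(\dot SY+(\tr\, S)SY,\,Y\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{twist}
Let $a:S^{p-1}\to SO(q)$ and $b:S^{q-1}\to SO(p)$ be smooth, and even if $G=\Z_2$. Define $\alpha,\beta\in\Diff(X)$ by
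\[
\alpha(x,y)=(x,a(x)y),\qquad \beta(x,y)=(b(y)x,y).
\]
Then $h_*$, $\alpha^*h_*$ and $\beta^*h_*$ lie in the same component of $\mathcal R_{Ric>0}(X)$.
\end{lemma}

\begin{proof}
Consider the $G$-invariant connection metrics $ds_{p-1}^2+r^2|dy+s\,(a^{-1}da)\,y|^2$ for $s\in[0,1]$ and $r\in(0,1]$. For $s=0$ they are products of round spheres, and for $s=1$ they are the pullbacks of these products under $\alpha$. For small $r$ they have $Ric>0$ for all $s$ by Proposition \ref{shrink}. So we may first decrease $r$, then move $s$ from $0$ to $1$, and then increase $r$ again. The case of $\beta$ is symmetric.
\end{proof}

\subsection{Two cylinders}

From now on $N\subset M$ is a thin tube and $A$ is the complement of its interior. The first cylinder makes the boundary of $A$ almost totally geodesic.

\begin{lemma}\label{socket}
For every $\epsilon>0$ there is a $Ric>0$ metric on $A$ which induces $h_*$ on $\partial A$ and has principal curvatures $>-\epsilon$. Outside a small collar it can be taken to be a multiple of any metric from Definition \ref{tube} with $\rho$ sufficiently small.
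\end{lemma}

\begin{proof}
Fix $\kappa\in(\cos R,1)$. For $0<\nu<1<\mu$ and $\rho<\sin R$ put
\[
t_1:=\frac{\mu\sin R}{\kappa},\qquad u(t):=\sin R\cdot(t/t_1)^\mu,\qquad v(t):=\rho\cdot(t/t_1)^\nu .
\]
Let $t_0\in(0,t_1)$ be the point where $u=v$. Equip $[t_0,t_1]\times X$ with $dt^2+u^2ds^2_{p-1}+v^2ds^2_{q-1}$. By \eqref{ricci} the Ricci tensor is diagonal, and its eigenvalues multiplied by $t^2$ are
\begin{gather*}
(q-1)\nu(1-\nu)-(p-1)\mu(\mu-1),\\
(p-2)\bigl(t^2/u^2-\mu^2\bigr)-\mu(\mu-1)-(q-1)\mu\nu,\\
(q-2)\bigl(t^2/v^2-\nu^2\bigr)+\nu(1-\nu)-(p-1)\mu\nu .
\end{gather*}
On $[t_0,t_1]$ we have $v\leq u$ and $u'\leq u'(t_1)=\kappa$, so $t/v\geq t/u=\mu/u'\geq\mu/\kappa$. Replacing $t/u$ and $t/v$ by $\mu/\kappa$ gives three lower bounds which are independent of $t$ and $\rho$. Since $\kappa<1$, they are positive for $\mu=1$ and small $\nu>0$. Hence they are positive for this $\nu$ and some $\mu>1$. Fix these exponents.

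Give $A$ a metric from Definition \ref{tube}. Its boundary is isometric to $\{t_1\}\times X$ and has principal curvatures $-\cot R$ and $0$. The corresponding principal curvatures of the cylinder are $\kappa/\sin R>\cot R$ and $\nu/t_1>0$. So Theorem \ref{perelman} lets us attach the cylinder to $A$ as a collar.

Finally, divide all lengths by $u(t_0)$. The new boundary $\{t_0\}\times X$ then has metric $h_*$, and its principal curvatures are at least $-u'(t_0)=-\kappa\,(t_0/t_1)^{\mu-1}$. This tends to $0$ with $\rho$, because $(t_0/t_1)^{\mu-\nu}=\rho/\sin R$.
\end{proof}

The second cylinder carries a path of metrics.

\begin{lemma}\label{neck}
Let $h_s$, $s\in\R$, be a smooth family of $Ric>0$ metrics on $X$ which is constant for $s\leq\frac13$ and for $s\geq\frac23$. For all large $L$ and all small $\delta$, the metric
\begin{equation}\label{neckmetric}
dt^2+\delta^2\,t\,h_{\log t/\log L}
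\end{equation}
has $Ric>0$ on $[\frac12,\infty)\times X$.
\end{lemma}

\begin{proof}
Put $\epsilon=1/\log L$ and $s=\epsilon\log t$. Then $S=\frac1{2t}(\id+\epsilon\,h_s^{-1}\partial_sh_s)$ and $\dot S=-\frac1{2t^2}(\id+O(\epsilon))$. The $1$-form $\mathrm{div}\,S$ does not change when the metric on $X$ is rescaled. So for an $h_s$-unit vector $Y$, formulas \eqref{ricci} give
\[
Ric(t\partial_t,t\partial_t)=\tfrac14\dim X+O(\epsilon),\qquad
Ric(t\partial_t,Y)=O(\epsilon),\qquad
Ric(Y,Y)=Ric_{h_s}(Y,Y)+O(\delta^2),
\]
uniformly for $t\geq\frac12$. This form is positive definite when $\epsilon$ and $\delta$ are small.
\end{proof}

\begin{proposition}\label{assemble}
Let $h_s$ be as in Lemma \ref{neck}, with $h_1=f^*h_*$ for some $f\in\Diff(X)$. Let $C$ be a compact $Ric>0$ manifold with totally geodesic boundary $(X,h_0)$. For all large $L$ and all small $\delta$, the manifold
\[
C\cup\bigl([1,L]\times X\bigr)\cup_fA
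\]
has a $Ric>0$ metric which equals \eqref{neckmetric} on the middle part. Outside small collars it is a multiple of the given metric on $C$, and a multiple of a metric from Lemma \ref{socket} on $A$.
\end{proposition}

\begin{proof}
Multiply the metric of $C$ by $1+\psi$, where $\psi$ is $C^2$-small, is supported in a collar, and vanishes on $\partial C$ with positive outward derivative. This preserves $Ric>0$ and the boundary metric, and makes the principal curvatures positive.

Consider \eqref{neckmetric} on $[\frac12,2L]\times X$. The left end has metric $\frac{\delta^2}2h_0$ and principal curvatures $-1$. For small $\delta$, the manifold $C$ rescaled to fit this end has principal curvatures $>1$. The right end has metric $2L\delta^2f^*h_*$ and principal curvatures $\frac1{4L}$. For small $\epsilon$ in Lemma \ref{socket}, the manifold $A$ rescaled to fit this end has principal curvatures $>-\frac1{4L}$. Apply Theorem \ref{perelman} at both ends.
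\end{proof}

\subsection{Metrics on the cobordisms}

The following theorem is all the geometry needed for Theorems A and B.

\begin{theorem}\label{regluing}
Let $N\subset M$ be a thin tube, $f\in\Diff(X)$ and $m\geq1$. Let $h_s$, $s\in\R$, be a smooth family of $Ric>0$ metrics on $X$ with $h_0=h_*$ and $h_{s+1}=f^*h_s$. For every sufficiently small $\delta>0$ there are $Ric>0$ metrics $g_j$ on $M_j$, $0\leq j\leq m$, such that each $W_j$, $1\leq j\leq m$, has a $scal>0$ metric with boundary values
\[
g_{j-1},\qquad g_j\qquad\text{and}\qquad g_T:=ds^2+\delta^2h_s .
\]
\end{theorem}

\begin{proof}
Choose $L$ so large that Lemma \ref{neck} applies to the families $h_{j\chi(s)}$, $0\leq j\leq m$. For small $\delta$, apply Proposition \ref{assemble} to $C=N=(D^p_{\pi/2}\times S^{q-1}(1))/G$, the constant family $h_*$ and the identity map. This gives a $Ric>0$ metric $g_0$ on
\[
M=N\cup\bigl([1,L]\times X\bigr)\cup A
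\]
which equals $dt^2+\delta^2t\,h_*$ on the middle part. Define $g_j$ on $M_j$ by keeping $g_0$ on $N$ and $A$ and using $dt^2+\delta^2t\,h_{\sigma_j(t)}$ on the middle part. Since $h_j=(f^j)^*h_*$, this metric is smooth, and it has $Ric>0$ by Lemma \ref{neck}.

Choose a metric $g_\Omega$ and a positive function $\tau$ on $\Omega$, independent of $\delta$, as follows. Near the outer boundary, $g_\Omega=dt^2+dw^2$ and $\tau=t$. Near the hole, $\tau=1$ and $g_\Omega$ is the product of an interval with $\R/\Z$, the latter parametrized by $\phi_j$. In the trivializations given by local lifts of $\phi_j$ to $\R$, the formula
\[
g_\Omega+\delta^2\,\tau\,h_{\phi_j}
\]
defines a metric on $\phi_j^*T$. It has $scal>0$ for small $\delta$ by Proposition \ref{shrink}. Near the vertical edges it equals $g_0+dw^2$, so it extends by $g_0+dw^2$ over $N\times[0,1]$ and $A\times[0,1]$. The result is a product near $\partial W_j$ and has the stated boundary values.
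\end{proof}

\subsection{Examples of thin tubes}

This subsection is used only for the corollaries.

\begin{example}\label{exbundle}
A linear $S^{q-1}$-bundle over a closed $Ric>0$ manifold $B^p$ has a thin tube of type $(p,q)$. Suppose $\Z_2$ acts on the underlying vector bundle with an isolated fixed point, and isometrically on $B$. Then there is an equivariant thin tube.
\end{example}

\begin{proof}
First make the metric $g$ of $B$ round near a point, the fixed point in the equivariant case (cf.\ \cite{GY86}). In normal coordinates let $g'$ be the metric of curvature $1$, so that $g-g'=O(r^2)$. Let $\zeta(r)$ be a cutoff function with small support which is $1$ near $0$ and has $|r\zeta'|+|r^2\zeta''|$ small. The Ricci tensor of $\zeta g'+(1-\zeta)g$ is close to $\zeta Ric_{g'}+(1-\zeta)Ric_g$ and hence positive. This metric is invariant if $g$ is. Now choose an (invariant) connection which is trivial over a round ball, and shrink the fibers.
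\end{proof}

\begin{example}\label{explumbing}
Plumb, according to a tree, the disk bundle of a bundle as in Example \ref{exbundle} and any disk bundles over spheres. Then the boundary has a thin tube of type $(p,q)$.
\end{example}

\begin{proof}
Call disjoint tubes \emph{jointly thin} if the same metrics serve for all of them in Definition \ref{tube}, up to a scale factor for each tube. The proof above gives any finite number of jointly thin tubes in the first sphere bundle.

Plumbing a bundle over $S^q$ at one tube changes the boundary into $(S^{p-1}\times D^q)\cup_\beta A$, with $\beta$ as in Lemma \ref{twist}. Apply Proposition \ref{assemble} to $C=S^{p-1}(r)\times D^q_{\pi/2}$ and a path from its boundary metric to $\beta^*h_*$. We may take first $r$ and then $\rho$ arbitrarily small. So the unused tubes, together with any finite number of new tubes of type $(q,p)$ inside $C$, are jointly thin. Continue along the tree, keeping one of the first tubes unused.
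\end{proof}

\section{Index theory}\label{secindex}

A closed spin manifold with $scal>0$ has $\hat A$-genus zero \cite[\S IV.4]{LM89}. This suffices for Theorem A.

For Theorem B, a \emph{flat structure} on an oriented manifold $Y$ will mean a $Spin^c$-structure together with a flat unitary connection on its determinant line bundle. One exists if $Y$ has a $Spin^c$-structure with torsion first Chern class. In that case the group $\mathrm{Hom}(H_1(Y),U(1))$ of flat line bundles acts simply transitively on the isomorphism classes of flat structures.

Let $(Y,g)$ be closed and odd-dimensional, with a flat structure and a twofold covering. Let $D$ be the Dirac operator and $\lambda$ the flat complex line bundle of the covering. Put
\[
\tilde\eta(Y,g):=\xi(D\otimes\lambda)-\xi(D),\qquad\text{where }\ \xi=\tfrac12(\eta+\dim\ker).
\]
Twisting the flat structure by $\lambda$ changes the sign of $\tilde\eta$. Reversing the orientation changes the sign modulo $\Z$, and changes it exactly if $scal>0$. We need two further facts.

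\begin{theorem}[\cite{APS75}, see also \cite{BG95}]\label{aps}
Suppose $Y=\partial W$ with $W$ compact, and the flat structure and the covering extend over $W$. Then $\tilde\eta(Y,g)\in\Z$. If $g$ extends to a $scal>0$ metric on $W$, then $\tilde\eta(Y,g)=0$.
\end{theorem}

Thus $\tilde\eta\bmod\Z$ is a cobordism invariant, and $\tilde\eta$ is constant on the components of $\mathcal R_{Ric>0}(Y)$.

\begin{theorem}[\cite{Do78}, see also {\cite[\S3]{DG21}}]\label{donnelly}
Let $\Z_2$ act on a compact almost complex manifold $W^{2n}$, preserving the almost complex structure and a flat unitary connection on its determinant line bundle. Suppose the action has exactly $r$ fixed points, all in the interior. For the induced flat structure and covering, $\tilde\eta(\partial W/\Z_2)\equiv\pm r\,2^{-n}\bmod\Z$.
\end{theorem}

\section{Proof of Theorem A and applications}\label{sec3mod4}

In this section $G$ is trivial and $p,q$ are as in Theorem A. In particular $X$ is $2$-connected. Cohomology has rational coefficients.

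\begin{proposition}\label{bundle}
There is an $X$-bundle $E$ over a closed oriented surface such that $E$ is spin and $\hat A(E)\neq0$. Its restriction $E^\circ$ to the complement of an open disk carries a smooth fiberwise $Ric>0$ metric which equals $h_*$ on one boundary fiber.
\end{proposition}

\begin{proof}
Fix $x_0\in S^{p-1}$ and $y_0\in S^{q-1}$, with stabilizers $SO(p-1)$ and $SO(q-1)$. The Pontryagin class $p_i$ is non-zero on $\pi_{4i-1}(SO(2r+1))$ for $1\leq i\leq r$. Since $p<2q$ and $q<2p$, there are therefore maps
\[
a:S^{p-1}\to SO(q-1),\qquad b:S^{q-1}\to SO(p-1)
\]
which define bundles over $S^p$ and $S^q$ with $p_{p/4}\neq0$ and $p_{q/4}\neq0$, respectively. We may assume that $a$ and $b$ equal $1$ outside the balls of radius $1$ around $x_0$ and $y_0$. Let $\alpha,\beta$ be as in Lemma \ref{twist}.

Both $\alpha$ and $\beta$ preserve the distances $d(x,x_0)$ and $d(y,y_0)$. If one of these exceeds $1$, then $\alpha$ or $\beta$ is the identity. So $[\alpha,\beta]$ has compact support in the product $U\cong\R^{p+q-2}$ of the open hemispheres around $x_0$ and $y_0$. The compactly supported mapping class group of $U$ is the group $\Theta_{p+q-1}$ of homotopy spheres \cite{Ce70}, which is finite \cite{KM63}. Hence $[\alpha,\beta]^d$ is isotopic to the identity, with support in $U$, for some $d\geq1$.

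Let $\Sigma$ be the surface of genus $d$, with standard generators $\mathsf a_i,\mathsf b_i$ of $\pi_1$. Remove an open disk, and let $E^\circ$ be the flat bundle with monodromy $\alpha$ along every $\mathsf a_i$ and $\beta$ along every $\mathsf b_i$. The isotopy trivializes $E^\circ$ over the boundary, and we put $E:=E^\circ\cup(D^2\times X)$. The base of $E^\circ$ is a disk with $2d$ bands. Using $h_*$ over this disk and the paths of Lemma \ref{twist} along the bands, we obtain the fiberwise metric.

The maps $\alpha,\beta$ and the isotopy fix $S^{p-1}\times\{-y_0\}$ and $\{-x_0\}\times S^{q-1}$ pointwise. So $E$ contains submanifolds $P=\Sigma\times S^{p-1}$ and $Q=\Sigma\times S^{q-1}$, which meet transversally in a section. The section generates $H_2(E;\Z_2)$. Its normal bundle is trivial, since all gluing maps are the identity near $(-x_0,-y_0)$. Thus $E$ is spin. The monodromy acts trivially on $H^*(X)$, so the signature of $E$ is zero \cite{CHS57}.

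Let $\bar x\in H^{p-1}(E)$ and $\bar y\in H^{q-1}(E)$ be dual to $Q$ and $P$. By the Leray--Hirsch theorem, $H^*(E)$ is free over $H^*(\Sigma)$ on $1,\bar x,\bar y,\bar x\bar y$. So all classes of degree $4i$ with $0<4i<p+q$ lie in
\[
H^1(\Sigma)\,\bar x\oplus H^1(\Sigma)\,\bar y .
\]
On $P$, the class $\bar x$ restricts to a generator of $H^{p-1}(S^{p-1})$, and $\bar y$ restricts to the Euler class of a bundle of odd rank, which is zero. The symmetric statement holds on $Q$.

Define $u,v\in H^1(\Sigma)$ by $u(\mathsf a_i)=v(\mathsf b_i)=1$ and $u(\mathsf b_i)=v(\mathsf a_i)=0$. Then $uv\neq0$. The manifold $P$ is stably parallelizable. Its normal bundle is pulled back from the bundle over $S^p$ defined by $a$, along
\[
\Sigma\times S^{p-1}\xrightarrow{\ u\times\id\ }S^1\times S^{p-1}\xrightarrow{\ \deg 1\ }S^p .
\]
Hence the total Pontryagin class of $E$ restricts on $P$ to $1$ plus a non-zero multiple of $u\bar x$. Likewise it restricts on $Q$ to $1$ plus a non-zero multiple of $v\bar y$.

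Write the $\hat{\mathcal A}$-class of $E$ as $\exp(\sum z_i)$ with $z_i\in H^{4i}(E)$. Each $z_i$ is a non-zero multiple of $p_i$ plus products of lower Pontryagin classes. The two restrictions therefore give
\[
\textstyle\sum z_i=z'+z''+z_{\rm top},
\]
where $z'$ and $z''$ are non-zero multiples of $u\bar x$ and $v\bar y$, and $z_{\rm top}$ has top degree. In particular $z'^2=z''^2=0$ and $z'z''\neq0$.

The identity $\frac x{\tanh x}=\bigl(\frac x{\sinh x}\bigr)^2\big/\frac{2x}{\sinh2x}$ shows that the $\mathcal L$-class is $\exp(-\sum c_iz_i)$, with $c_i=4^i(4^i-2)>0$. Vanishing of the signature thus means $c_{(p+q)/4}\,z_{\rm top}=c_{p/4}c_{q/4}\,z'z''$. It follows that
\[
\hat A(E)=\langle z_{\rm top}+z'z'',[E]\rangle=\Bigl(1+\frac{c_{p/4}\,c_{q/4}}{c_{(p+q)/4}}\Bigr)\langle z'z'',[E]\rangle\neq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
On $\partial E^\circ=\R/\Z\times X$ the fiberwise metric is a loop $h_s$ with $h_0=h_*$. By Proposition \ref{shrink}, for all small $\delta$ the metric $ds^2+\delta^2h_s$ extends to a $scal>0$ metric on $E^\circ$.

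The diffeomorphisms of $M$ which preserve the orientation and the spin structure form a subgroup $\mathcal G$ of finite index. Suppose $M$ has finitely many geometries. By \eqref{pi0}, $\mathcal G$ then has a finite number $m$ of orbits on $\pi_0\,\mathcal R_{Ric>0}(M)$. Apply Theorem \ref{regluing} with this $m$, with $f=\id$ and the loop $h_s$. Among the resulting metrics $g_0,\dots,g_m$ on $M$ there are $g_i$ and $g_j$, $i<j$, such that $g_i$ is joined by a path of $Ric>0$ metrics to $F^*g_j$ for some $F\in\mathcal G$.

Stack $W_{i+1},\dots,W_j$ and fill each boundary component $T$ with a copy of $E^\circ$. Close up the two ends using $F$ and the $scal>0$ cylinder given by the path. This yields a closed manifold $Z$ with $scal>0$.

Topologically, $Z$ is obtained from the mapping torus $M_F$ of $F$ by replacing $j-i$ copies of $D^2\times X$ by $E^\circ$, all in the same way. Both $M_F$ and $E$ are spin, and $D^2\times X$ has a unique spin structure, so $Z$ is spin. Moreover, $Z$ is cobordant to the disjoint union of $M_F$ and $j-i$ equally oriented copies of $E$. Therefore
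\[
0=\hat A(Z)=\hat A(M_F)\pm(j-i)\,\hat A(E).
\]

The manifold $M_F$ is the union of two open sets of the form $M\times\R$, and its rational Pontryagin classes vanish on each. So all products of these classes vanish. The signature of $M_F$ is zero by Novikov additivity, so the remaining Pontryagin number is zero as well. Thus $\hat A(M_F)=0$, which contradicts $\hat A(E)\neq0$.
\end{proof}

Examples \ref{exbundle} and \ref{explumbing} now give the following.

\begin{corollary}[{\cite[Thms.~A and B]{D25}}]\label{corA}
Let $p,q$ be as in Theorem A, and let $\xi$ be a vector bundle of rank $q$ over a closed $Ric>0$ manifold $B^p$ such that $S(\xi)$ is spin. Let $M$ be $S(\xi)$, or the boundary of a plumbing, according to a tree, of $D(\xi)$ with disk bundles over spheres. If the rational Pontryagin classes of $M$ vanish, then $M$ has infinitely many geometries of positive Ricci curvature.
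\end{corollary}

\begin{proof}
It remains to see that $M$ is spin. Since $q\geq4$, the Gysin sequence shows that $D(\xi)$ is spin. The other disk bundles are $3$-connected and are attached along disks, so the plumbing is spin.
\end{proof}

\section{Proof of Theorem B and applications}\label{sec1mod4}

In this section $G=\Z_2$ and $p=q=n=2k+1$. The manifolds $N$ and $X$ are orientable with fundamental group $\Z_2$, and $N\simeq\R P^{2k}$.

\begin{proof}[Proof of Theorem B]
For $x\in S^{n-1}$ define $r_x\in SO(n)$ by $r_x(y)=2\langle x,y\rangle x-y$. Then $r_{-x}=r_x$. Put
\[
\alpha(x,y)=(x,r_xy),\qquad\beta(x,y)=(r_yx,y),\qquad f:=\alpha\circ\beta\in\Diff(X).
\]
By Lemma \ref{twist}, $h_*$ and $f^*h_*$ are joined by a path of $Ric>0$ metrics. Make the path constant near its ends and extend it by $h_{s+1}=f^*h_s$. This gives a family as in Theorem \ref{regluing}.

Fix a flat structure on $M$, and use the covering $\widetilde M\to M$. The involution $\theta(x,y)=(y,x)$ preserves the orientation of $X$, since $n-1$ is even, and $f=(\alpha\theta)^2$. There are exactly two flat structures on $X$. So $f$, being a square, preserves each of them. It also lifts to the covering.

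We thus obtain a flat structure on the vertical tangent bundle of $T$ and a twofold covering of $T$. Pull these back by $\phi_j$, use the standard framing of $\Omega\subset\R^2$, and glue to the structures on $N\times[0,1]$ and $A\times[0,1]$. This equips all $M_j$ and $W_j$ with flat structures and coverings such that
\begin{equation}\label{boundary}
\partial W_j=M_j\sqcup-M_{j-1}\sqcup-T .
\end{equation}
The structure on $T$ in this formula depends neither on $j$ nor on $A$.

\claim{1} $\tilde\eta(T)\notin\Z$ for every metric on $T$.

\claimproof Form the cobordism $W_1$ with the double $N\cup N=\partial(N\times[0,1])$ in place of $M$. By Theorem \ref{aps},
\[
\tilde\eta(T)\equiv\tilde\eta(N\cup_fN)-\tilde\eta(N\cup N)\equiv\tilde\eta(N\cup_fN)\mod\Z .
\]
Since $\beta$ extends over $N$, we have $N\cup_fN\cong N\cup_\alpha N$. In the two stereographic charts, $TS^n$ has clutching function $x\mapsto-r_x$, and the involution $(z_0,z)\mapsto(z_0,-z)$ of $S^n$ has differential $(x,y)\mapsto(-x,-y)$. The map $(x,y)\mapsto(x,-y)$ also extends over $N$. Hence
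\[
N\cup_fN\cong S(TS^n)/\Z_2 .
\]
This manifold has fundamental group $\Z_2$, and our covering is the non-trivial one. For either orientation its two flat structures differ by $\lambda$. So up to sign, $\tilde\eta\bmod\Z$ can be computed with any flat structure.

The tangent bundle of $D(TS^n)$ is equivariantly the pullback of $TS^n\otimes\C$, whose determinant is flat. The involution has two fixed points. By Theorem \ref{donnelly}, $\tilde\eta(T)\equiv\pm2^{1-n}\not\equiv0\bmod\Z$.\claimend

\claim{2} For some $d\geq1$, the map $f^d$ extends to a diffeomorphism of $N$.

\claimproof Put $K(x,y):=r_yr_x$. From $r_{gx}=g\,r_xg^{-1}$ for $g\in SO(n)$ we get $f(x,y)=(Kx,Ky)$ and $K\circ f=K$. Hence
\[
f^e(x,y)=(K^ex,K^ey).
\]
The map $K$ factors through $\R P^{2k}\times\R P^{2k}$, which is rationally acyclic. By obstruction theory the group of homotopy classes $[\R P^{2k}\times\R P^{2k},SO(n)]$ is finite. So $K^e$ is null-homotopic on $\R P^{2k}\times\R P^{2k}$ for some $e\geq1$, and then $f^e$ is homotopic to the identity of $X$. Using this homotopy on a collar, extend $f^e$ to a map $F:N\to N$ homotopic to the identity.

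The powers of $F$ define elements of the smooth structure set $\mathcal S(N,\partial N)$. Its elements are simple homotopy equivalences to $N$ which are diffeomorphisms on the boundary, taken up to diffeomorphism of the source and homotopy relative to the boundary. Since $\dim N=4k+1\geq5$, there is the surgery exact sequence \cite[Ch.~10]{Wa99}
\[
L_{4k+2}(\Z[\Z_2])\longrightarrow\mathcal S(N,\partial N)\longrightarrow[N/\partial N,\mathrm{G/O}].
\]
The group on the left is $\Z_2$ \cite[Thm.~13A.1]{Wa99}. The set on the right is finite, because $\pi_l(\mathrm{G/O})$ is finitely generated, is finite unless $4\mid l$, and
\[
H^{4i}(N,\partial N;\Q)\cong H_{4k+1-4i}(\R P^{2k};\Q)=0 .
\]
So $\mathcal S(N,\partial N)$ is finite. Hence there are $i>j$ and a diffeomorphism $\Phi$ of $N$ with $F^j\circ\Phi\simeq F^i$ relative to the boundary. Then $\Phi|_X=f^{e(i-j)}$.\claimend

Let $l\geq1$ and apply Theorem \ref{regluing} with $m=ld$. By \eqref{boundary} and Theorem \ref{aps},
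\[
\tilde\eta(M_j,g_j)=\tilde\eta(M_0,g_0)+j\,\tilde\eta(T,g_T),\qquad0\leq j\leq ld .
\]
These numbers are distinct by Claim 1, and $M_0,M_d,\dots,M_{ld}$ are diffeomorphic to $M$ by Claim 2. Since $l$ is arbitrary, $\tilde\eta$ takes infinitely many values as the $Ric>0$ metric, the orientation, the flat structure and the twofold covering of $M$ vary.

On the other hand, $H_1(M)$ is finite by Myers' theorem. So there are only finitely many choices of orientation, flat structure and covering. The finite set of values which they assign to a metric $g$ is unchanged when $g$ is pulled back by a diffeomorphism or moved within its component of $\mathcal R_{Ric>0}(M)$. By \eqref{pi0}, each geometry accounts for finitely many values. Hence there are infinitely many geometries.
\end{proof}

\begin{corollary}[cf.\ {\cite[Thms.~C and D]{D25}}]\label{corB}
Let $n=2k+1\geq3$, and let $\xi$ be a $\Z_2$-equivariant vector bundle of rank $n$ over a closed connected manifold $B^n$ with an invariant $Ric>0$ metric. Suppose the fixed point set in the total space is finite and non-empty. If $\xi=TB$ with the induced action, or if $B$ is $2$-connected, then $S(\xi)/\Z_2$ has infinitely many geometries of positive Ricci curvature.
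\end{corollary}

\begin{proof}
The action on $S(\xi)$ is free, and Example \ref{exbundle} provides the tube. Let $Y$ be the quotient of $D(\xi)$ minus its fixed points, so that $\partial Y=S(\xi)/\Z_2$. It suffices to find a $Spin^c$-structure on $Y$ with torsion first Chern class.

If $\xi=TB$, then $TY$ is the complexification of a real vector bundle, so $2c_1=0$. If $B$ is $2$-connected, then $Y$ is orientable with $\pi_1=\Z_2$ and $\pi_2=0$. In that case $H^2(Y;\Z)=\Z_2$ maps onto $H^2(Y;\Z_2)$, so $w_2(Y)$ lifts to a torsion class.
\end{proof}

\end{document}
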